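# Convergence rates for generalized Krylov subspace methods with parameter updating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Krylov subspace (GKS) methods and their majorization-minimization version (MM-GKS) are standard solvers for large-scale Tikhonov regularization in general form and for $\ell^p$-$\ell^q$ regularization. They expand the search space by residuals of normal equations whose weights and regularization parameter change at every step. Polynomial approximation therefore does not apply, and it has been open whether these methods keep the speed of Krylov methods. This paper proves that they do for convex problems, when the parameter is fixed or is updated by the discrepancy principle. The unmodified methods need $O(K+\sqrt\kappa)$ steps per digit, where $K$ measures the quality of the majorants and $\kappa$ is a condition number. For Tikhonov regularization, the asymptotic convergence factor is bounded by the Chebyshev factor of the conjugate gradient method for the exact, unknown parameter. Both results are sharp.

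## 1 Introduction

Let $\mathcal X$ and $\mathcal Y$ be real Hilbert spaces, and let $T\colon\mathcal X\to\mathcal Y$ be linear and bounded. We would like to solve the ill-posed or severely ill-conditioned equation
$$Tx=y$$
from data $y^\delta$ with $\|y-y^\delta\|\le\delta$. Tikhonov regularization in general form minimizes $\|Tx-y^\delta\|^2+\alpha\|Lx\|^2$, where $L$ is a regularization operator. If $\alpha$ is determined by the discrepancy principle with a safety factor $\tau>1$, this amounts to solving
$$\min\ \|Lx\|^2\quad\text{subject to}\quad\|Tx-y^\delta\|\le\tau\delta. \tag{1}$$
In imaging, the quadratic penalty is often replaced by a smoothed $\ell^q$-penalty.

When $L=I$, one Krylov subspace serves all values of $\alpha$. This fails for general $L$. Lampe, Reichel, and Voss [10] therefore proposed to solve (1) on a small subspace, append the residual of the normal equations for the resulting parameter, and repeat. Lanza et al. [11] and Huang et al. [8] combined this GKS method with majorization-minimization (MM) to treat $\ell^p$-$\ell^q$ problems. Buccini and Reichel [2] added the discrepancy principle to MM-GKS, and limited-memory versions are described in [3, 16].

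The convergence results in [2, 8, 11] are qualitative and finite-dimensional. A provably convergent variant of MM-GKS was recently proposed by Pasha, de Sturler, and Kilmer [17]. Chouzenoux and Pesquet [5] obtained a linear rate for unconstrained MM subspace methods whose search space contains the gradient of the objective. Their worst-case step count is the product of a majorant constant and the first power of a condition number.

Square-root dependence on the condition number is known in three related settings:

- ordinary Krylov subspaces, where shift invariance is available [4];
- exact subspace minimization of one fixed function without constraints, which goes back to Nemirovski [14], see also [6, 9, 13];
- specially designed momentum methods for constrained problems [19].

None of these covers a generalized Krylov subspace built with changing parameters or weights, and we know of no accelerated rate for that case.

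This paper provides such rates for the methods as they are used. Theorem 1 and Corollary 2 give a global, dimension-free bound in which the cost of MM and the cost of the linear algebra are added rather than multiplied. Theorem 3 shows that, for problem (1), ignorance of the regularization parameter does not worsen the asymptotic Chebyshev bound.

We use Nemirovski's idea of combining orthogonal gradients with convexity. The descent estimate that normally accompanies it is not available, because a step along the residual may violate the constraint. Our replacement is that every four consecutive steps contain one for which such an estimate holds. This step is found by taking the median of three regularization parameters.

The plan is as follows. Section 2 fixes the setting, and Section 3 recalls the method. The convergence results are in Section 4. Section 5 evaluates the constants for model problems and proves sharpness, and Section 6 concludes. The technical proofs are collected in Appendix A.

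## 2 Preliminary notation and hypotheses

Background on regularization can be found in [7]. We consider the problem
$$\min f(x)\quad\text{subject to}\quad c(x)\le0. \tag{2}$$
A point is *feasible* if $c(x)\le0$ and *strictly feasible* if $c(x)<0$. For a positive semidefinite operator $H$, we write $\|x\|_H^2=\langle Hx,x\rangle$. We assume the following throughout.

**(H1)** The functions $f,c\colon\mathcal X\to\mathbb R$ are convex and differentiable, and $\nabla c$ is Lipschitz continuous with constant $\Lambda_c$. Problem (2) has a solution $x_*$ and a strictly feasible point.

**(H2)** For each $v\in\mathcal X$ there are a convex function $Q(\cdot,v)$, whose gradient is Lipschitz continuous with constant $\Lambda_f$, and a bounded positive semidefinite operator $H(v)$ such that
$$f(z)\le Q(z,v)\le f(z)+\tfrac12\|z-v\|_{H(v)}^2\qquad\text{for all }z\in\mathcal X.$$

If $Q(\cdot,v)=f$, then we may take $H(v)=0$. If $Q(\cdot,v)$ is a quadratic majorant that is tangent to $f$ at $v$, then we may take its Hessian as $H(v)$.

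Put $f_*=f(x_*)$ and $\Lambda(\lambda)=\Lambda_f+\lambda\Lambda_c$. Fix any $\hat x\in\mathcal X$ and $\sigma,\hat\lambda>0$ such that
$$c(\hat x)\le-\sigma,\qquad f(\hat x)\le f_*+\hat\lambda\sigma. \tag{3}$$
They exist by (H1), and the algorithm does not use them.

Linear convergence requires a growth condition. Let $x_0$ be the feasible starting point, and define $\mathcal S=\{z: c(z)\le0,\ f(z)\le f(x_0)\}$.

**(H3)** There are $\mu>0$ and $K\ge1$ such that, for all $z,v\in\mathcal S$,
$$\tfrac\mu2\|z-x_*\|^2\le f(z)-f_*,\qquad \tfrac12\|z-x_*\|_{H(v)}^2\le K\,(f(z)-f_*).$$

Under (H3) we define the condition number
$$\kappa=\Lambda(\hat\lambda)/\mu.$$

Two constraints are of particular interest. The discrepancy principle corresponds to
$$c(x)=\tfrac12\left(\|Tx-y^\delta\|^2-\tau^2\delta^2\right),\qquad\Lambda_c=\|T\|^2. \tag{4}$$
For a fixed regularization parameter, $f$ is the whole regularized functional and $c\equiv-1$. Then $\Lambda_c=0$, and (3) holds with $\hat x=x_*$ and $\sigma=\hat\lambda=1$.

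## 3 The generalized Krylov subspace method

We describe GKS and MM-GKS together, writing $Q_k=Q(\cdot,x_{k-1})$.

**Algorithm 1** (The generalized Krylov subspace method)

**Input:** a feasible $x_0$ and a finite-dimensional subspace $V_1$ that contains $x_0$ and a strictly feasible point.

For $k=1,2,\ldots$:

1. Compute a minimizer $x_k$ of $Q_k$ on $\{x\in V_k: c(x)\le0\}$ and a Lagrange multiplier $\lambda_k\ge0$.
2. Compute $g_k=\nabla Q_k(x_k)+\lambda_k\nabla c(x_k)$.
3. Set $V_{k+1}=V_k+\operatorname{span}\{g_k\}$.

We assume that the minimizers in step 1 exist. This is automatic under (H3), because $\mathcal S$ is then bounded and $Q_k\ge f$. The multipliers exist by Slater's condition, and they satisfy
$$\lambda_kc(x_k)=0,\qquad g_k\perp V_k. \tag{5}$$
In particular, the vectors $g_k$ are mutually orthogonal.

For the constraint (4) and $\lambda_k>0$, step 1 applies the discrepancy principle to the projected problem and gives the regularization parameter $\alpha_k=1/\lambda_k$. The vector $g_k$ is then a multiple of the residual of the normal equations. A suitable $V_1$ is obtained by running Golub–Kahan bidiagonalization until the least-squares residual is below $\tau\delta$. For the problems of Examples 1 and 2 below, a step requires one product with each of $T$, $T^*$, $L$, and $L^*$.

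A fixed self-adjoint positive definite preconditioner $P$ is included by giving $\mathcal X$ the inner product $\langle P\cdot,\cdot\rangle$.

## 4 Convergence results

We write $\varepsilon_k=f(x_k)-f_*$. This sequence is nonincreasing, since $f(x_k)\le Q_k(x_k)\le Q_k(x_{k-1})=f(x_{k-1})$. Hence all iterates lie in $\mathcal S$.

### 4.1 Global convergence rates

**Theorem 1.** *Let (H1)–(H3) hold. For $m\ge0$, define*
$$\bar\lambda_m=\max\Big\{\hat\lambda,\frac{\varepsilon_m}{4\sigma}\Big\},\qquad\kappa_m=\frac{\Lambda(\bar\lambda_m)}{\mu}.$$
*Then, for every integer $n\ge1$,*
$$\varepsilon_{m+4n}\le\Big(1-\frac14\min\Big\{1,\ \frac n{18K},\ \frac{n^2}{576\,\kappa_m}\Big\}\Big)\varepsilon_m. \tag{6}$$
*Moreover, $\varepsilon_{m+4n}\le\frac34\varepsilon_m$ whenever $n>9K+12\sqrt{\kappa_m}$.*

*Proof.* We may assume that $\varepsilon_m>0$. Put $\chi=1-\varepsilon_{m+4n}/\varepsilon_m$. Both claims hold if $\chi>1/4$, so let $\chi\le1/4$. Define
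$$u=x_*+\frac{\varepsilon_m}{4\bar\lambda_m\sigma}\,(\hat x-x_*). \tag{7}$$
This point lies between $x_*$ and $\hat x$. Convexity and (3) give
$$f(u)\le f_*+\frac{\varepsilon_m}4,\qquad c(u)\le-\frac{\varepsilon_m}{4\bar\lambda_m}.$$
Thus $u\in\mathcal S$. By (H3) and the triangle inequality through $x_*$,
$$\|u-x_m\|^2\le\frac{9\varepsilon_m}{2\mu},\qquad\|u-x_k\|_{H(x_k)}^2\le\frac92K\varepsilon_m\quad(k\ge m).$$
Proposition A.3, with $\Theta=9K$ and $R^2=9\varepsilon_m/(2\mu)$, now yields
$$n\le36K\chi+24\sqrt{\kappa_m\chi}.$$
One of the two terms is at least $n/2$, which proves (6). Since $\chi\le1/4$, the same inequality gives $n\le9K+12\sqrt{\kappa_m}$. This proves the last claim. ∎

**Corollary 2.** *Let (H1)–(H3) hold and let $0<\varepsilon<\varepsilon_0$. Then $\varepsilon_k\le\varepsilon$ and $\|x_k-x_*\|^2\le2\varepsilon/\mu$ for all*
$$k\ \ge\ \big(40K+48\sqrt\kappa\big)\Big\lceil\log_{4/3}\frac{\varepsilon_0}{\varepsilon}\Big\rceil+180\sqrt{\frac{\Lambda_c\varepsilon_0}{\sigma\mu}}. \tag{8}$$

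*Proof.* We have $\kappa_m\le\kappa+\Lambda_c\varepsilon_m/(4\sigma\mu)$. By Theorem 1, a phase that starts at step $m$ and reduces the gap by the factor $3/4$ takes at most
$$36K+4+48\sqrt\kappa+24\sqrt{\Lambda_c\varepsilon_m/(\sigma\mu)}$$
steps. After $j$ phases, $\varepsilon_m\le(3/4)^j\varepsilon_0$. Sum over the phases, using $K\ge1$ and $24/(1-\sqrt3/2)<180$. The bound for $\|x_k-x_*\|$ follows from (H3). ∎

**Remark 1.** Nothing is assumed about the size or variation of the computed parameters $\lambda_k$. The last term of (8) is a start-up cost that does not depend on $\varepsilon$, and it vanishes for a fixed regularization parameter. It can also be dropped if $\lambda_k\le\hat\lambda$ for all $k$. In that case Proposition A.3 applies with $u=x_*$, so $\kappa_m$ may be replaced by $\kappa$.

**Remark 2.** The space $V_1$ is arbitrary. Therefore (6) holds for each cycle of a restarted or recycled method whose retained subspace contains the current iterate and a strictly feasible point. Once $\kappa_m=\kappa$, cycles of $4n$ steps need $O(n+K+\kappa/n)$ steps per digit. A cycle length of order $1+\kappa/(K+\sqrt\kappa)$ thus preserves the rate in (8).

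A sublinear rate that does not require (H3) is proved in Appendix A.3.

### 4.2 The sharp rate for Tikhonov regularization in general form

We turn to problem (1). Let $L$ be bounded, let $Q(\cdot,v)=f=\frac12\|L\cdot\|^2$, and let $c$ be given by (4). Define
$$M_\lambda=L^*L+\lambda T^*T.$$

**(H4)** The operator $M_1$ has a bounded inverse, and $Lx_*\ne0$.

The multiplier $\lambda_*$ of (2) is then positive, and $\alpha_*=1/\lambda_*$ is the parameter that the discrepancy principle selects for the full problem. Put
$$\|x\|_*=\|x\|_{M_{\lambda_*}},\qquad\kappa_*=\operatorname{cond}(T^*T+\alpha_*L^*L),\qquad\rho(t)=\frac{\sqrt t-1}{\sqrt t+1}.$$
Example 1 shows that Corollary 2 applies with $K=1$ and $\kappa\le3\kappa_*$.

If $\alpha_*$ were known, then $N$ conjugate gradient steps would reduce the error in the norm $\|\cdot\|_*$ by the factor $2\rho(\kappa_*)^N$. Algorithm 1 almost matches this bound without knowing $\alpha_*$.

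**Theorem 3.** *Consider problem (1) under (H1) and (H4). Let $m,N\ge1$, and assume that*
$$\xi:=70\,(N+1)\,\frac{\|x_*\|_*\,\|x_m-x_*\|_*}{\|Lx_*\|^2}\le\frac12.$$
*Then*
$$\|x_{m+N}-x_*\|_*\le2\,\rho\big((1+\xi)\kappa_*\big)^{N-1}\,\|x_m-x_*\|_*. \tag{9}$$
*Moreover, for every admissible input of Algorithm 1,*
$$\limsup_{k\to\infty}\|x_k-x_*\|^{1/k}\le\frac{\sqrt{\kappa_*}-1}{\sqrt{\kappa_*}+1}. \tag{10}$$

*Proof.* Inequality (9) is proved in Appendix A.2. By Corollary 2, $x_m\to x_*$. Hence $\xi\to0$ as $m\to\infty$ for each fixed $N$. By (9), the left-hand side of (10) is at most $(2\rho(\kappa_*)^{N-1})^{1/N}$. Now let $N\to\infty$. ∎

## 5 Examples

All examples are analytical. The first two verify the hypotheses, and the last two show that the bounds are sharp.

**Example 1** (Tikhonov regularization in general form). In the setting of Section 4.2, every feasible $z$ satisfies
$$f(z)-f_*\ge f(z)+\lambda_*c(z)-f_*=\tfrac12\|z-x_*\|_*^2.$$
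Thus (H3) holds with $H=0$, $K=1$, and $\mu=\|M_{\lambda_*}^{-1}\|^{-1}$.

Let $\hat x$ minimize $f+2\lambda_*c$, so that $f(\hat x)+2\lambda_*c(\hat x)\le f_*$. Suppose that $c(\hat x)\ge0$. Then $\hat x$ also minimizes the strictly convex function $f+\lambda_*c$. Hence $\hat x=x_*$ and $\nabla c(x_*)=0$. Since $c(x_*)=0$, this contradicts the existence of a strictly feasible point.

Therefore (3) holds with $\sigma=-c(\hat x)$ and $\hat\lambda=2\lambda_*$. We obtain
$$\kappa=\frac{\|L\|^2+2\lambda_*\|T\|^2}{\mu}\le3\kappa_*.$$

**Example 2** ($\ell^p$-$\ell^q$ regularization). Let $T$ and $L$ be matrices with $\ker T\cap\ker L=\{0\}$, and let $1\le p,q\le2$. For a smoothing parameter $\vartheta>0$, define
$$\varphi_q(t)=\frac1q(t^2+\vartheta^2)^{q/2},\qquad\Phi_q(z)=\sum_i\varphi_q(z_i).$$
The majorants of [8] replace $\varphi_q$ by a parabola that is tangent at the current value $t_0$. Its curvature is $(t_0^2+\vartheta^2)^{q/2-1}$ in the adaptive version and $\vartheta^{q-2}$ in the fixed version. Both satisfy (H2), with $H(v)$ the Hessian of $Q(\cdot,v)$. There are two cases.

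- For a fixed parameter $\alpha>0$, take $f(x)=\Phi_p(Tx-y^\delta)+\alpha\Phi_q(Lx)$ and $c\equiv-1$. Put $M=\vartheta^{p-2}T^*T+\alpha\vartheta^{q-2}L^*L$.
- For the discrepancy principle, take $p=2$, $f(x)=\Phi_q(Lx)$, and the constraint (4). Assume that $Lx_*\ne0$, so that $\lambda_*>0$. Put $M=\vartheta^{q-2}L^*L+\lambda_*T^*T$.

The set $\mathcal S$ is convex and bounded. Let $B$ bound the absolute values of the entries of $Lz$ and $Tz-y^\delta$ on $\mathcal S$, and define
$$K=\max_{s\in\{p,q\}}\ \max_{|t|\le B}\ \frac{\vartheta^{s-2}}{\varphi_s''(t)}.$$
On $\mathcal S$, the Hessian of $f+\lambda_*c$ is at least $M/K$, while $H(v)\preceq M$. Hence (H3) holds with this $K$ and $\mu=\lambda_{\min}(M)/K$. In the second case, choose $\hat x$ as in Example 1. Then $\kappa\le3K\operatorname{cond}(M)$ in both cases.

Apart from the start-up cost, MM-GKS therefore needs
$$O\big(K+\sqrt{K\operatorname{cond}(M)}\big)$$
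steps per digit. For comparison, the standard estimate for MM with fixed majorants and inner conjugate gradient iterations is of order $K\sqrt{\operatorname{cond}(M)}$.

**Example 3** (The term $K$ is necessary). Let $\mathcal X=V_1=\mathbb R$, $c\equiv-1$, $f(x)=x^2/2$, and $Q(z,v)=f(z)+K(z-v)^2/2$. Then $\kappa=K+1$ and $x_k=(K/(K+1))^kx_0$. Each digit takes a number of steps proportional to $K$.

**Example 4** (The factor in (10) is attained). Let $\mathcal X=\mathcal Y=L^2(0,1)$, $L=I$, $(Tx)(t)=\sqrt t\,x(t)$, and $y^\delta(t)=\sqrt t$. Given $\lambda_*>0$, put
$$x_*(t)=\frac{\lambda_*t}{1+\lambda_*t},\qquad\tau\delta=\|Tx_*-y^\delta\|.$$
Then $x_*$ solves (1) with multiplier $\lambda_*$, and $\kappa_*=1+\lambda_*$. The Krylov subspace $V_1=\operatorname{span}\{t,\ldots,t^\ell\}$ is admissible for large $\ell$, and $x_k$ is a polynomial of degree less than $\ell+k$.

Suppose that $\|x_k-x_*\|=O(r^k)$ for some $0<r<\rho(\kappa_*)$. Then the $k$th orthonormal Legendre coefficient of $x_*$ is $O(r^k)$. Consequently, $x_*$ extends analytically to the interior of the Bernstein ellipse with foci $0,1$ and parameter $1/r$; see [18, Theorem 9.1.1]. But $x_*$ has a pole at $-1/\lambda_*$, which lies on the smaller ellipse with parameter $1/\rho(\kappa_*)$.

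Hence equality holds in (10). In particular, the term $\sqrt\kappa$ in (8) is necessary.

## 6 Conclusion and extensions

For convex problems, GKS and MM-GKS retain the square-root dependence on the condition number that characterizes Krylov methods. This holds even when the discrepancy principle changes the parameter at every step. For Tikhonov regularization in general form, the worst-case asymptotic factor is exactly that of the conjugate gradient method.

The analysis assumes exact arithmetic, and the absolute constants have not been optimized. It does not cover exponents below one or parameter choice by generalized cross validation. These cases, and problems with several regularization parameters, deserve further study.

## Appendix A

### A.1 Error estimates

Only (H1) and (H2) are used in this subsection. We write
$$D_\psi(z,x)=\psi(z)-\psi(x)-\langle\nabla\psi(x),z-x\rangle.$$
We need two standard facts; see [15, Theorem 2.1.5] and its proof.

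**(a)** If $\psi\ge0$ and $D_\psi(z,x)\le\frac\Lambda2\|z-x\|^2$ for all $z$, then $\|\nabla\psi(x)\|^2\le2\Lambda\psi(x)$. This follows by minimizing the quadratic upper bound for $\psi$.

**(b)** If $\psi$ is convex with $\Lambda$-Lipschitz gradient, then $\|\nabla\psi(z)-\nabla\psi(x)\|^2\le2\Lambda D_\psi(z,x)$. This is (a) applied to $D_\psi(\cdot,x)$.

Put $r_k=\nabla Q_k(x_k)$ and $d_k=\varepsilon_{k-1}-\varepsilon_k$, and define the nonnegative numbers
$$a_k=D_{Q_k}(x_{k-1},x_k),\qquad b_k=Q_k(x_k)-f(x_k),\qquad h_k=D_c(x_{k-1},x_k).$$

**Lemma A.1.** *For all $k\ge1$,*
$$a_k+b_k+\lambda_kh_k\le d_k, \tag{A.1}$$
$$\|r_{k+1}-r_k\|\le\sqrt{2\Lambda_f}\,\big(\sqrt{a_{k+1}}+\sqrt{b_k}\big),\qquad\|\nabla c(x_k)-\nabla c(x_{k-1})\|\le\sqrt{2\Lambda_ch_k}. \tag{A.2}$$

*Proof.* By (5), $\langle g_k,x_{k-1}-x_k\rangle=0$ and $\lambda_kc(x_k)=0$. Hence
$$a_k+\lambda_kh_k=Q_k(x_{k-1})-Q_k(x_k)+\lambda_kc(x_{k-1})\le f(x_{k-1})-Q_k(x_k)=d_k-b_k.$$
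This is (A.1).

The function $Q_{k+1}-f$ is minimal at $x_k$, so $\nabla Q_{k+1}(x_k)=\nabla f(x_k)$. Fact (b) gives
$$\|r_{k+1}-\nabla f(x_k)\|^2\le2\Lambda_fa_{k+1}.$$
Since $f$ is convex, fact (a) applies to $Q_k-f$ with $\Lambda=\Lambda_f$ and gives
$$\|r_k-\nabla f(x_k)\|^2\le2\Lambda_fb_k.$$
These two bounds prove the first inequality in (A.2). The second is fact (b) for $c$. ∎

The next lemma is the descent estimate described in the introduction.

**Lemma A.2.** *For every $k\ge0$ there is an index $j\in\{k+1,\ldots,k+4\}$ such that*
$$\|g_j\|^2\le8\,\Lambda(\lambda_j)\,(\varepsilon_k-\varepsilon_{k+4}).$$

*Proof.* Choose $i\in\{k+2,k+3\}$ with the larger multiplier, and let $I=\{i-1,i,i+1\}$. Let $j\in I$ be an index whose multiplier is the median of the three. Since $\lambda_i$ is at least as large as one of its neighbors, $\lambda_j\le\lambda_i$.

The median is a convex combination of the other two multipliers, and all multipliers are nonnegative. Hence there are numbers $t_l$, $l\in I$, such that
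$$t_j=1,\qquad\sum_lt_l=\sum_lt_l\lambda_l=0,\qquad|t_l|\le1,\qquad|t_l|\lambda_l\le\lambda_j.$$
The two vanishing sums give
$$\sum_{l\in I}t_lg_l=\sum_{l=i\pm1}t_l\Big[r_l-r_i+\lambda_l\big(\nabla c(x_l)-\nabla c(x_i)\big)\Big].$$
The $g_l$ are orthogonal, so the left-hand side has norm at least $\|g_j\|$. On the right-hand side, we use
$$|t_{i-1}|\lambda_{i-1}\le\lambda_j\le\sqrt{\lambda_j\lambda_i},\qquad|t_{i+1}|\lambda_{i+1}\le\min\{\lambda_j,\lambda_{i+1}\}\le\sqrt{\lambda_j\lambda_{i+1}}.$$
Together with (A.2), this yields
$$\|g_j\|\le\sqrt{2\Lambda_f}\Big(\sqrt{b_{i-1}}+\sqrt{a_i}+\sqrt{b_i}+\sqrt{a_{i+1}}\Big)+\sqrt{2\lambda_j\Lambda_c}\Big(\sqrt{\lambda_ih_i}+\sqrt{\lambda_{i+1}h_{i+1}}\Big).$$
By the Cauchy–Schwarz inequality and (A.1),
$$\|g_j\|^2\le(8\Lambda_f+4\lambda_j\Lambda_c)(d_{i-1}+d_i+d_{i+1}).$$
Since $I\subset\{k+1,\ldots,k+4\}$, the lemma follows. ∎

We now combine this estimate with the orthogonality argument of [14]. As is usual in the analysis of MM methods [12], each majorant is tested on a segment that starts at the previous iterate.

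**Proposition A.3.** *Let $m\ge0$, $n\ge1$, and $\bar\lambda>0$. Assume that $\varepsilon_m>0$ and that $\Delta:=\varepsilon_m-\varepsilon_{m+4n}\le\varepsilon_m/4$. Let $u$ be feasible with $f(u)\le f_*+\varepsilon_m/4$, and assume that*
$$c(u)\le-\frac{\varepsilon_m}{4\bar\lambda}\qquad\text{or}\qquad\lambda_k\le\bar\lambda\ \text{ for all }k>m.$$
*Let $R\ge\operatorname{dist}(u,V_{m+1})$, and let $\Theta\ge1$ satisfy $\|u-x_k\|_{H(x_k)}^2\le\Theta\varepsilon_m/2$ for all $k\ge m$. Then*
$$\frac{n\varepsilon_m}4\le\Theta\Delta+R\sqrt{8\Lambda(\bar\lambda)\Delta}. \tag{A.3}$$

*Proof.* Let $m<j\le m+4n$, $t=1/\Theta$, and $z=(1-t)x_{j-1}+tu$. The convex function $Q_j+\lambda_jc$ has gradient $g_j$ at $x_j$, and its value there is at least $f(x_j)$. Since $x_{j-1},x_j\in V_j$, we have $\langle g_j,z-x_j\rangle=t\langle g_j,u\rangle$. Therefore, by (H2) and convexity,
$$
\begin{aligned}
f(x_j)+t\langle g_j,u\rangle&\le Q_j(z)+\lambda_jc(z)\\
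&\le(1-t)f(x_{j-1})+tf(u)+\frac{t\varepsilon_m}4+t\lambda_jc(u).
\end{aligned}
$$
We have $f(x_{j-1})-f(u)\ge\varepsilon_m/2$. With $w_j=\max\{1,\lambda_j/\bar\lambda\}$, either alternative in the hypothesis gives
$$-\langle g_j,u\rangle\ge\frac{\varepsilon_m}4-\lambda_jc(u)-\Theta d_j\ge\frac{w_j\varepsilon_m}4-\Theta d_j. \tag{A.4}$$

Put $\beta_j=|\langle g_j,u\rangle|/\|g_j\|$, with $\beta_j=0$ if $g_j=0$. These $g_j$ are orthogonal to each other and to $V_{m+1}$. Bessel's inequality therefore gives $\sum_j\beta_j^2\le R^2$.

Split the $4n$ steps into $n$ blocks of four. Let $\Delta_l$ be the decrease of $f$ in block $l$, and let $j=j(l)$ be the index that Lemma A.2 provides for this block. Since $d_j\le\Delta_l$ and $\Lambda(\lambda_j)\le w_j\Lambda(\bar\lambda)$, dividing (A.4) by $w_j\ge1$ gives
$$\frac{\varepsilon_m}4\le\Theta\Delta_l+\beta_{j(l)}\sqrt{8\Lambda(\bar\lambda)\Delta_l}.$$
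Sum over $l$ and apply the Cauchy–Schwarz inequality. ∎

### A.2 The Chebyshev bound

We first prove a statement about two quadratic forms. Its proof uses the classical device of removing one large eigenvalue by a linear factor; see [1].

**Lemma A.4.** *Let $N\ge1$, $\omega_0,\ldots,\omega_N>0$, and $\gamma_0,\ldots,\gamma_N\ge0$. For $\phi=(\phi_0,\ldots,\phi_N)$, put $\phi_{-1}=0$ and define*
$$\mathcal E(\phi)=\sum_{k=0}^N\omega_k\phi_k^2,\qquad\mathcal D(\phi)=\sum_{k=0}^N\gamma_k(\phi_k-\phi_{k-1})^2.$$
*Let $0<a<b$. Assume that $\mathcal D\ge a\mathcal E$ everywhere, and that $\mathcal D\le b\mathcal E$ on a subspace of codimension at most one. Then*
$$\omega_N\le4\,\rho(b/a)^{2(N-1)}\sum_{k=0}^N\omega_k.$$

*Proof.* Let $J$ be the operator that represents $\mathcal D$ in the inner product of $\mathcal E$. It is self-adjoint in this inner product, and its matrix is tridiagonal. By the Courant–Fischer theorem, all its eigenvalues are at least $a$, and all but the largest, $t_{\max}$, are at most $b$.

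Let $\mathbf 1=(1,\ldots,1)$. Only coordinate $0$ of $J\mathbf 1$ can be nonzero, so $J^i\mathbf 1$ has last coordinate zero for $1\le i\le N$. For every polynomial $P$ of degree at most $N$ with $P(0)=1$, the last coordinate of $P(J)\mathbf 1$ therefore equals one. Hence
$$\omega_N\le\mathcal E(P(J)\mathbf 1)\le\max_{t\in\operatorname{spec}(J)}P(t)^2\ \mathcal E(\mathbf 1).$$

Take $P(t)=(1-t/t_{\max})\,C(t)$, where $C$ is the Chebyshev polynomial of degree $N-1$ for $[a,b]$, normalized by $C(0)=1$. Then $|C|\le2\rho(b/a)^{N-1}$ on $[a,b]$. The linear factor lies in $[0,1]$ on the spectrum and vanishes at $t_{\max}$. ∎

*Proof of (9).* We may assume that $x_{m+N}\ne x_*$. Multiplying $T$, $y^\delta$, and $\delta$ by $\sqrt{\lambda_*}$ leaves the iterates, the residuals, and $M_{\lambda_*}$ unchanged. We may therefore assume that $\lambda_*=1$. Write $M=M_1$ and $\|w\|_{-*}=\|w\|_{M^{-1}}$. Since $0\preceq T^*T\preceq M$, we have $\|T^*Tv\|_{-*}\le\|v\|_*$ for all $v$.

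Put $z_k=x_{m+k}$ for $0\le k\le N$. Within this proof, $\lambda_k$ and $g_k$ denote the multiplier and residual of $z_k$. We append the exact solution by setting
$$z_{N+1}=x_*,\qquad\lambda_{N+1}=1,\qquad g_{N+1}=0.$$
Define
$$e_k=z_k-x_*,\qquad s_k=z_k-z_{k+1},\qquad\nu_k=\lambda_k-\lambda_{k+1},\qquad\omega_k=\|Lz_k\|^2-\|Lz_{k+1}\|^2,$$
and
$$\zeta=\frac{\|x_*\|_*\|e_0\|_*}{\|Lx_*\|^2}=\frac{\xi}{70(N+1)}\le\frac1{280}.$$

*Step 1: exact identities.* From $\langle g_k,z_k\rangle=0$ we get
$$-\lambda_k\langle\nabla c(z_k),z_k\rangle=\|Lz_k\|^2\ge\|Lx_*\|^2>0. \tag{A.5}$$
Hence $\lambda_k>0$ and $c(z_k)=0$. Expanding $f+\lambda_{k+1}c$ at $z_{k+1}$, and $f+c$ at $x_*$, gives
$$\omega_k=\langle M_{\lambda_{k+1}}s_k,s_k\rangle,\qquad\|e_k\|_*^2=\omega_k+\cdots+\omega_N. \tag{A.6}$$
In particular, $\|e_k\|_*\le\|e_0\|_*$. The definition of the residuals gives
$$g_k=Me_k+(\lambda_k-1)\nabla c(z_k),\qquad g_k-g_{k+1}=M_{\lambda_{k+1}}s_k+\nu_k\nabla c(z_k). \tag{A.7}$$

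*Step 2: the multipliers.* Take inner products of (A.7) with $z_k$ and use (A.5). This gives
$$1-\frac1{\lambda_k}=\frac{\langle Me_k,z_k\rangle}{\|Lz_k\|^2},\qquad\nu_k=\lambda_k\frac{\langle M_{\lambda_{k+1}}s_k,z_k\rangle}{\|Lz_k\|^2}.$$
Since $\|Lx_*\|\le\|x_*\|_*$, we have $\|e_0\|_*\le\zeta\|x_*\|_*$. Therefore
$$\frac{\|z_k\|_*}{\|Lz_k\|^2}\le\frac{(1+\zeta)\zeta}{\|e_0\|_*}.$$
The first identity now gives $|1-1/\lambda_k|\le(1+\zeta)\zeta$, so $|\lambda_k-1|\le2\zeta$. Hence $(1-2\zeta)M\preceq M_{\lambda_k}\preceq(1+2\zeta)M$. The second identity and (A.6) then yield
$$|\nu_k|\le\frac{2\zeta\sqrt{\omega_k}}{\|e_0\|_*},\qquad\|s_k\|_*\le1.1\sqrt{\omega_k},\qquad\big|\|s_k\|_*^2-\omega_k\big|\le3\zeta\omega_k. \tag{A.8}$$

All $\omega_k$ are positive. Indeed, $\omega_k=0$ would give $s_k=0$ and $\nu_k=0$, and hence $g_k=g_{k+1}$. These vectors are orthogonal, so $g_k=0$ and $z_k=x_*$. By (A.6), this contradicts $z_N\ne x_*$.

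*Step 3: near conjugacy.* Write the second identity of (A.7) as
$$g_k-g_{k+1}=Ms_k+\nu_k\nabla c(x_*)+\pi_k,\qquad\pi_k=T^*T\big((\lambda_{k+1}-1)s_k+\nu_ke_k\big). \tag{A.9}$$
By Step 2, $\|\pi_k\|_{-*}\le4.2\,\zeta\sqrt{\omega_k}$. Since $c(z_j)=c(z_{j+1})=0$,
$$|\langle\nabla c(x_*),s_j\rangle|=\tfrac12|\langle T(e_j+e_{j+1}),Ts_j\rangle|\le1.1\,\|e_0\|_*\sqrt{\omega_j}.$$
Consequently, for all $0\le j,k\le N$,
$$|\langle g_k-g_{k+1},s_j\rangle-\langle Ms_k,s_j\rangle|\le7\zeta\sqrt{\omega_j\omega_k}. \tag{A.10}$$
For $j<k$, the first inner product vanishes by (5). By symmetry,
$$|\langle Ms_k,s_j\rangle|\le7\zeta\sqrt{\omega_j\omega_k}\qquad(j\ne k). \tag{A.11}$$

*Step 4: comparison of the forms.* Define $\mathcal E$ and $\mathcal D$ as in Lemma A.4, with $\gamma_k=\|g_k\|^2$. Put $\theta=7(N+1)\zeta=\xi/10\le1/20$. For $\phi\in\mathbb R^{N+1}$, let
$$v=\sum_{k=0}^N\phi_ks_k,\qquad w=\sum_{k=0}^N\phi_k(g_k-g_{k+1})=\sum_{k=0}^N(\phi_k-\phi_{k-1})g_k.$$
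Orthogonality of the residuals gives $\|w\|^2=\mathcal D(\phi)$. Since $(\sum_k|\phi_k|\sqrt{\omega_k})^2\le(N+1)\mathcal E(\phi)$, the bounds (A.8), (A.10), and (A.11) imply
$$\big|\|v\|_*^2-\mathcal E(\phi)\big|\le\theta\mathcal E(\phi),\qquad\big|\langle w,v\rangle-\|v\|_*^2\big|\le\theta\mathcal E(\phi).$$
From $\langle w,v\rangle\le\|w\|_{-*}\|v\|_*$ we obtain, for every $\phi$,
$$\|w\|_{-*}^2\ge\frac{(1-2\theta)^2}{1+\theta}\,\mathcal E(\phi).$$

On the subspace $\sum_k\nu_k\phi_k=0$, the terms with $\nabla c(x_*)$ in (A.9) cancel. There $w=Mv+\sum_k\phi_k\pi_k$, and so
$$\|w\|_{-*}\le\big(\sqrt{1+\theta}+\theta\big)\sqrt{\mathcal E(\phi)}\le\big(1+\tfrac32\theta\big)\sqrt{\mathcal E(\phi)}.$$

Finally, $\|M^{-1}\|^{-1}\|w\|_{-*}^2\le\|w\|^2\le\|M\|\,\|w\|_{-*}^2$. Thus Lemma A.4 applies with
$$\frac ba=\kappa_*\,\frac{(1+\theta)(1+\frac32\theta)^2}{(1-2\theta)^2}\le\kappa_*(1+10\theta)=\kappa_*(1+\xi).$$
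The inequality holds because the fraction is convex on $[0,1/20]$, equals $1$ at $\theta=0$, and is less than $3/2$ at $\theta=1/20$. By (A.6), $\omega_N=\|e_N\|_*^2$ and $\sum_k\omega_k=\|e_0\|_*^2$. This proves (9). ∎

### A.3 Convergence rates without a growth condition

**Theorem A.5.** *Let (H1) and (H2) hold, and define*
$$R=\max_{z\in\{x_*,\hat x\}}\operatorname{dist}(z,V_1),\qquad\Omega=\sup_{k\ge0}\ \max_{z\in\{x_*,\hat x\}}\|z-x_k\|_{H(x_k)}^2.$$
*There is an absolute constant $C$ such that, for $0<\varepsilon<\varepsilon_0$, we have $\varepsilon_k\le\varepsilon$ whenever*
$$k\ge C\left(\frac\Omega\varepsilon+R\sqrt{\frac{\Lambda(\hat\lambda)}\varepsilon}+\Big(1+R\sqrt{\frac{\Lambda_c}\sigma}\Big)\Big\lceil\log_{4/3}\frac{\varepsilon_0}\varepsilon\Big\rceil\right).$$

*Proof.* Apply Proposition A.3 with $\bar\lambda=\bar\lambda_m$ and the point (7). By convexity, we may use the above $R$ and $\Theta=1+2\Omega/\varepsilon_m$. If $\varepsilon_{m+4n}\ge\frac34\varepsilon_m>0$, then (A.3) gives
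$$n\le1+\frac{2\Omega}{\varepsilon_m}+R\sqrt{\frac{32\Lambda(\hat\lambda)}{\varepsilon_m}}+R\sqrt{\frac{8\Lambda_c}\sigma}.$$
This bounds the length of a phase that reduces the gap by the factor $3/4$.

At most $\lceil\log_{4/3}(\varepsilon_0/\varepsilon)\rceil$ phases start with $\varepsilon_m>\varepsilon$. Their initial gaps decrease geometrically, so the corresponding sums of $\varepsilon_m^{-1}$ and $\varepsilon_m^{-1/2}$ are at most $4/\varepsilon$ and $8/\sqrt\varepsilon$. Summing the phase lengths proves the theorem. ∎

If $Q(\cdot,v)=f$, then we may take $\Omega=0$, and Theorem A.5 gives $\varepsilon_k=O(k^{-2})$.
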